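\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\OS}{\mathcal O_S}
\newcommand{\bx}{\boldsymbol x}

\title{Positivity of Second-Order Nearly Linear Recurrences:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nearly linear recurrence is a linear recurrence that may be perturbed at
each step by any amount in a fixed interval. Shirmohammadi and Worrell showed
that, at order two, one can decide whether all solutions with given initial
values are nonnegative. Their procedure rests on the transcendence of
$\sum_m|a\lambda^m+\overline{a\lambda^m}|$ for non-zero algebraic $a$ and
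$\lambda$ such that $|\lambda|<1$ and $\lambda/\overline\lambda$ is not a root
of unity. We give short proofs of both theorems in full generality. The point
is that the error terms in their construction are nonnegative, by the triangle
inequality, and so cannot cancel. The Subspace Theorem is the only deep result
used.
\end{abstract}

\paragraph*{AI statement.} This note was written by an AI system.

\section{Introduction}
\subsection{Main Results}
Fix real algebraic numbers $a_0\neq0$, $a_1$, and
$\varepsilon_0\leq\varepsilon_1$. A real sequence $(z_n)_{n=0}^\infty$ with
\begin{equation}\label{eq:nlrs}
\varepsilon_0\leq z_{n+2}-a_1z_{n+1}-a_0z_n\leq\varepsilon_1\qquad(n\in\N)
\end{equation}
is a \emph{nearly linearly recurrent sequence} (NLRS) of order two, a notion
due to Akiyama, Evertse, and Peth\H{o}~\cite{AEP}. The \emph{characteristic
roots} are the roots of $X^2-a_1X-a_0$. Call a sequence \emph{positive} if none
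of its terms is negative. An instance of the \emph{Positivity Problem} consists
of~\eqref{eq:nlrs} and real algebraic numbers $z_0,z_1$, and asks whether all
solutions that start with these values are positive.

Shirmohammadi and Worrell~\cite{SW} proved that this problem is decidable. Most
of their work goes into showing that
\[
\alpha=\sum_{m=0}^\infty|u_m|,\qquad\text{where }
u_m=a\lambda^m+\overline{a\lambda^m},
\]
is transcendental under the hypotheses given in the abstract. We reprove both
results, with no additional assumptions, as Theorems~\ref{thm:dec}
and~\ref{thm:main}. The simplification lies in the transcendence proof.

\subsection{Technical Contributions}
We start, as in~\cite{SW}, from the recurrence that links $u_m$, $u_{m+q}$, and
$u_{m+2q}$. For suitable $q$ it remains true at most indices when absolute
values are inserted. We exploit the fact that when it fails, it always fails in
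the same direction.

\begin{example}
Let $u_0=0$, $u_1=1$, and $u_{m+2}=\frac12(u_{m+1}-u_m)$. For $q=5$ the
recurrence is $u_{m+10}+\frac1{32}u_m=\frac{11}{32}u_{m+5}$, so the triangle
inequality gives
\[
w_m:=|u_{m+10}|+\tfrac1{32}|u_m|-\tfrac{11}{32}|u_{m+5}|\geq0 .
\]
The inequality is strict just when $u_mu_{m+10}<0$, that is, for
$m=8,13,21,26,\ldots$
\end{example}

If $\alpha$ were algebraic, then a suitable tail of the error series
$\sum_m w_m$ would be a very small value of a linear form at a point all but
one of whose coordinates are $S$-units. The Subspace Theorem forces such a
value to be zero. But the tail is strictly positive, which ends the proof.

In~\cite{SW} the errors are recorded only up to sign, and the contradiction
comes from a study of the quotients of the $S$-unit coordinates. For this one
must locate the non-zero errors and show that they move apart. That takes
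continued fractions and two-sided estimates of return times (Propositions~5
and~7 there), two coupled truncation indices (Claims~9 and~10), and a lemma that
combines the Subspace Theorem with an $S$-unit inequality and Northcott's
Theorem (Lemma~8). We need to know only that infinitely many errors are
non-zero, and that at most two of any $q$ consecutive ones are. Our Diophantine
lemma follows from the Subspace Theorem alone by a short induction, and there
is no study of quotients.

\subsection{Related Work}
The closest work is~\cite{SW}. From it we take the reduction and the division
by characteristic roots in Section~\ref{sec:dec}, the errors $w_m$ (with a small
change), and the plan of summing them and treating the first few as $S$-units.
Recurrences with sparse exceptional sets also appear in~\cite{LOW2}.

The use of a sign to exclude cancellation is due, in a closely related setting,
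to Bell, Diller, and Jonsson~\cite[Section~3]{BDJ}. They sum a particular convex
piecewise-linear function along the powers of a complex number, and its
periodic approximants err on one side. Their proof treats well and badly
approximable angles separately and uses two theorems on unit equations. Our
proof comes from carrying this idea over to the recurrences of~\cite{SW}.

Luca, Ouaknine, and Worrell~\cite[Theorem~1(ii)]{LOW1} prove a linear
independence theorem for series that code a rotation. As noted in~\cite{SW}, it
gives Theorem~\ref{thm:main} when $\arg a\in\mathbb Q\pi$, which is enough for
Theorem~\ref{thm:dec}. Nguyen~\cite{Nguyen} gives a general criterion for series
in a single algebraic base whose coefficients repeat up to sparse mismatches;
its conclusion is that the sum is transcendental or lies in a given number
field. We use neither result. Treating the terms of a sparse series as separate
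variables in the Subspace Theorem goes back to Corvaja and Zannier~\cite{CZ}.
Lemma~\ref{lem:lower} is a simple relative of Evertse's lower bound for sums of
$S$-integers~\cite{Evertse}, and its proof by elimination of variables is
standard; compare~\cite[Section~4]{LOW1}.

\section{Deciding Positivity at Order Two}\label{sec:dec}
We first derive decidability from transcendence, following~\cite[Section~2]{SW}.
Arithmetic, comparison, and testing for roots of unity are all effective for
algebraic numbers.

\subsection{The Least Attainable Values}
Put $\kappa:=(\varepsilon_0+\varepsilon_1)/2$ and
$\eta:=(\varepsilon_1-\varepsilon_0)/2$, and define two sequences by
\begin{align*}
y_{n+2}&=a_1y_{n+1}+a_0y_n+\kappa, & y_0&=z_0,\quad y_1=z_1,\\
h_{n+2}&=a_1h_{n+1}+a_0h_n, & h_0&=0,\quad h_1=1 .
\end{align*}
By linearity, the solutions of~\eqref{eq:nlrs} with the given initial values
are the sequences $z_n=y_n+\sum_{k<n}r_{n-1-k}h_k$, where the $r_j$ range
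independently over $[-\eta,\eta]$. The least attainable value of $z_n$ is
therefore
\[
\mu_n:=y_n-\eta\sum_{k<n}|h_k| ,
\]
and we have to decide whether $(\mu_n)$ is positive.

\subsection{The Procedure}
\begin{theorem}[{\cite[Theorem~2]{SW}}]\label{thm:dec}
There is an algorithm that solves the Positivity Problem for nearly linear
recurrences of order two.
\end{theorem}
\begin{proof}
\emph{Case (i): the characteristic roots are real, or their quotient is a root
of unity.} Compute $P\geq1$ such that the $P$-th powers of both roots are
positive reals. Call a sequence \emph{tame} if, from a known index on, it equals
a known expression $\sum_iQ_i(n)\gamma_i^n$, where the $\gamma_i>0$ are distinct
algebraic numbers and the $Q_i$ are polynomials with real algebraic
coefficients. Such an expression is zero or has a dominant term, so its sign is
constant beyond a computable index. Hence positivity of tame sequences is
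decidable, and tameness is preserved by absolute values, as well as by linear
combinations and partial sums. For $0\leq j<P$ the sequences $(y_{Pn+j})_n$ and
$(h_{Pn+j})_n$ are tame. So each $(\mu_{Pn+j})_n$ is tame, which settles this
case.

Otherwise the roots are $\lambda$ and $\overline\lambda$, and the powers of
$\lambda/|\lambda|$ are dense in the unit circle. We can compute algebraic
numbers $a\neq0$, $b$, and $c\in\mathbb R$ such that
$h_n=a\lambda^n+\overline{a\lambda^n}$ and
$y_n=c+b\lambda^n+\overline{b\lambda^n}$. By density,
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\frac{h_n}{|\lambda|^n}=-2|a|
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{y_n-c}{|\lambda|^n}=-2|b| .
\end{equation}

\emph{Case (ii): $\eta=0$.} Here $\mu_n=y_n$. If $b=0$ or $|\lambda|=1$, then
positivity is equivalent to $c\geq2|b|$. If not, then by~\eqref{eq:liminf}
positivity requires $|\lambda|<1$ and $c>0$, and it remains to test the finitely
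many $n$ with $2|b||\lambda|^n>c$.

\emph{Case (iii): $\eta>0$ and $|\lambda|\geq1$.} By~\eqref{eq:liminf} the series
$\sum_k|h_k|$ diverges, while $y_n\leq c$ for infinitely many $n$ (for all $n$
if $b=0$). So $(\mu_n)$ is not positive.

\emph{Case (iv): $\eta>0$ and $|\lambda|<1$.} Put
$\ell:=c-\eta\sum_{k=0}^\infty|h_k|$ and $E:=2|b|+2\eta|a|/(1-|\lambda|)$, so
that $|\mu_n-\ell|\leq E|\lambda|^n$. Compute $\mu_0,\mu_1,\ldots$ in turn.
Answer no on finding $\mu_n<0$. Answer yes on finding $\mu_n\geq2E|\lambda|^n$,
since no later term can then be negative. Theorem~\ref{thm:main} below shows
that $\ell\neq0$, so one of these events occurs.
\end{proof}

\subsection{The Transcendence Theorem in Outline}
It remains to prove the following.

\begin{theorem}[{\cite[Theorem~3]{SW}}]\label{thm:main}
Suppose that $a$ and $\lambda$ are non-zero algebraic numbers, that
$|\lambda|<1$, and that $\lambda/\overline\lambda$ is not a root of unity. Then
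$\alpha:=\sum_{m=0}^\infty|a\lambda^m+\overline{a\lambda^m}|$ is transcendental.
\end{theorem}

Section~\ref{sec:errors} shows that, for infinitely many $q$, the errors $w_m$
are nonnegative and sparse. In Section~\ref{sec:trans} we cut the series
$\sum_mw_m$ just before a run of $\lfloor q/3\rfloor$ zeros. The tail is then
non-zero, but exponentially smaller than the monomials that precede the cut.
The Subspace Theorem rules this out if $\alpha$ is algebraic.

\section{Recurrences with Nonnegative Errors}\label{sec:errors}
Write $\lambda=\rho e^{i\pi\theta}$ with $0<\rho<1$, and $ia=|a|e^{i\pi\psi}$.
Then $\theta$ is irrational, and
\[
u_m:=a\lambda^m+\overline{a\lambda^m}=2|a|\rho^m\sin\pi(m\theta+\psi).
\]
Let $\|t\|$ be the distance from $t$ to $\mathbb Z$. Call an integer $q\geq1$ a
\emph{record} if $\|q\theta\|\leq\|k\theta\|$ for $1\leq k\leq q$. There are
infinitely many records, because the numbers $\|k\theta\|$, $k\geq1$, are
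non-zero and have infimum zero.

Given a record $q$, put $A:=\lambda^q+\overline\lambda^q$ and
$B:=\lambda^q\overline\lambda^q=\rho^{2q}$, so that $u_{m+2q}+Bu_m=Au_{m+q}$.
Define
\begin{equation}\label{eq:w}
w_m:=|u_{m+2q}|+B|u_m|-|A|\,|u_{m+q}|
\qquad\text{and}\qquad
\Delta:=\{m\in\N:w_m\neq0\}.
\end{equation}

\begin{proposition}\label{prop:errors}
For every record $q$:
\begin{enumerate}
\item $w_m\in\{0,\,2|u_{m+2q}|,\,2B|u_m|\}$, and hence
$0\leq w_m\leq4|a|\rho^{m+2q}$, for all $m\in\N$;
\item $\Delta$ is infinite, but contains at most two of any $q$ consecutive
integers.
\end{enumerate}
\end{proposition}
\begin{proof}
With $x:=u_{m+2q}$ and $y:=Bu_m$ we have $w_m=|x|+|y|-|x+y|$. This equals
$2\min(|x|,|y|)$ if $xy<0$ and is zero otherwise, which proves Item~1.

Put $t_m:=(m+q)\theta+\psi$. The product $xy$ has the same sign as
\[
\sin\pi(t_m+q\theta)\,\sin\pi(t_m-q\theta)=\sin^2(\pi t_m)-\sin^2(\pi q\theta).
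\]
So $m\in\Delta$ if and only if $\|t_m\|<\|q\theta\|$, that is, if and only if
$t_m$ lies in a certain open arc of $\mathbb R/\mathbb Z$ of length
$2\|q\theta\|$. This happens infinitely often, since $\theta$ is irrational. As
$q$ is a record, any $q$ consecutive points $t_m$ are at distance at least
$\|q\theta\|$ from one another, so the arc contains at most two of them.
\end{proof}

\section{Proof of Transcendence}\label{sec:trans}
\subsection{A Lower Bound for Linear Forms}\label{sec:lower}
Let $\K\subset\mathbb C$ be a number field not contained in $\mathbb R$. For a
place $v$ of $\K$ of local degree $d_v$, take the representative that extends
the ordinary or a $p$-adic absolute value of $\mathbb Q$, and let $|\cdot|_v$ be
its $(d_v/2)$-th power. Each $|\cdot|_v$ satisfies the triangle inequality, and
the product formula $\prod_v|x|_v=1$ holds for $x\neq0$. The inclusion
$\K\subset\mathbb C$ gives a place $v_0$ with $|\cdot|_{v_0}=|\cdot|$. The
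\emph{height} of a non-zero $\bx\in\K^d$ is $H(\bx):=\prod_v\max_i|x_i|_v$.

Let $S$ be a finite set of places containing the Archimedean ones. An element
$x\in\K$ is an \emph{$S$-integer} if $|x|_v\leq1$ for all $v\notin S$, and an
\emph{$S$-unit} if $|x|_v=1$ for all $v\notin S$. The $S$-integers form a ring
$\OS$. We use the Subspace Theorem of Schmidt and
Schlickewei~\cite{Schlickewei} in the form given in~\cite[Theorem~2.5]{Bilu};
for a proof see~\cite[Chapter~7]{BG}. (Our absolute values are a common power of
those in~\cite{Bilu}, which does not affect the statement.)

\begin{theorem}[Subspace Theorem]\label{thm:subspace}
Let $d\geq2$ and $\varepsilon>0$. For each $v\in S$, let
$L_{1,v},\ldots,L_{d,v}$ be linearly independent linear forms in $d$ variables
over $\K$. Then the non-zero $\bx\in\OS^d$ with
\[
\prod_{v\in S}\prod_{i=1}^d|L_{i,v}(\bx)|_v\leq H(\bx)^{-\varepsilon}
\]
lie in finitely many linear hyperplanes of $\K^d$.
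\end{theorem}

For $x\in\OS$ put $N(x):=\prod_{v\in S\setminus\{v_0\}}|x|_v$. By the product
formula, $|x|N(x)\geq1$ if $x\neq0$, with equality for $S$-units. For
$\bx\in\OS^d$ put $N(\bx):=\max_iN(x_i)$, and call $\bx$ \emph{admissible} if at
most one of its coordinates is not an $S$-unit.

\begin{lemma}\label{lem:lower}
For every linear form $L(X_1,\ldots,X_d)$ over $\K$ and every $\varepsilon>0$
there is $c>0$ such that all admissible $\bx$ with $L(\bx)\neq0$ satisfy
\[
|L(\bx)|\,N(\bx)\geq c\,H(\bx)^{-\varepsilon}.
\]
\end{lemma}
\begin{proof}
We use induction on $d$. The case $d=1$ holds because $|x_1|N(x_1)\geq1$ and
$H(\bx)=1$. Let $d\geq2$. Deleting a coordinate preserves admissibility and
increases neither $N$ nor $H$. So, by induction, a suitable $c$ exists for any
set of tuples on which $L$ agrees with a fixed form in $d-1$ of the variables.
Every hyperplane is such a set, since its equation lets us eliminate a variable.

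By symmetry it suffices to treat the tuples in which $x_2,\ldots,x_d$ are
$S$-units, and by the previous paragraph we may assume that $X_1$ occurs in $L$.
Apply Theorem~\ref{thm:subspace} with $L_{1,v_0}:=L$ and $L_{i,v}:=X_i$ for all
other pairs $(i,v)$. The double product equals $|L(\bx)|N(x_1)$. Hence the bound
holds with $c=1$ outside finitely many hyperplanes, and each of these has
already been dealt with.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Suppose that $\alpha$, which is non-zero, is algebraic. Let
$\K:=\mathbb Q(\alpha,a,\overline a,\lambda,\overline\lambda)$, and choose $S$ so
that $2,\alpha,a,\overline a,\lambda,\overline\lambda$ are $S$-units. Below, $q$
ranges over the records. The constants $C,T,D$, and those implied by $\ll$, do
not depend on $q$.

By a \emph{monomial of degree $k$} we mean a number
$\pm b\lambda^j\overline\lambda^{k-j}$ with $0\leq j\leq k$ and
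$b\in\{\alpha,a,\overline a,2a,2\overline a\}$. Such a monomial $x$ is an
$S$-unit. For some $C\geq1$ we have, uniformly in $k$,
\begin{equation}\label{eq:monomial}
N(x)=|x|^{-1}\ll\rho^{-k}
\qquad\text{and}\qquad
|x|_v\leq C^{k+1}\quad(v\in S).
\end{equation}

Summing~\eqref{eq:w} over $m$ gives
\begin{equation}\label{eq:sum}
\sum_{m=0}^\infty w_m=(1-|A|+B)\alpha-\nu,
\qquad\text{where }\
\nu:=\sum_{m<2q}|u_m|-|A|\sum_{m<q}|u_m| .
\end{equation}
Since $|u_m|=\pm u_m$ and $|A|=\pm A$, the number $\nu$ is a sum of $8q$
monomials of degree less than $2q$. Thus $\nu\in\OS$ and $|\nu|_v\leq8qC^{2q}$
for $v\in S$. We can therefore fix an integer $T\geq1$ such that
$N(\nu)\leq\rho^{-Tq}$ for all $q$.

Put $g:=\lfloor q/3\rfloor$. By Proposition~\ref{prop:errors}(2), there is
$M\in\{Tq,\,Tq+g,\,Tq+2g\}$ such that the interval $[M,M+g)$ does not meet
$\Delta$. Consider the tail $\tau:=\sum_{m\geq M}w_m$. Its first $g$ terms
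vanish. By Proposition~\ref{prop:errors}, all its terms are nonnegative and
infinitely many are non-zero, and so
\begin{equation}\label{eq:tail}
0<\tau\ll\rho^{M+g+2q}.
\end{equation}

On the other hand, \eqref{eq:sum} gives
\[
\tau=-\nu+(1-|A|+B)\alpha-\sum_{m\in\Delta,\ m<M}w_m .
\]
The middle term is a sum of four monomials of degree at most $2q$. As
$M\leq(T+1)q$, Proposition~\ref{prop:errors} shows that the last sum has at most
$2(T+1)$ terms $w_m$, each a sum of two monomials of degree $m+2q$. Hence
\[
\tau=x_1+\cdots+x_d\qquad\text{with } d\leq4T+9,
\]
where $x_1=-\nu$ and $x_2,\ldots,x_d$ are monomials of degree at most
$M+2q\leq(T+3)q$. The tuple $\bx$ is admissible. From~\eqref{eq:monomial}, the
bounds on $\nu$, and $M\geq Tq$, we get
\begin{equation}\label{eq:size}
N(\bx)\ll\rho^{-M-2q}
\qquad\text{and}\qquad
H(\bx)\leq\prod_{v\in S}\max_i|x_i|_v\leq D^q
\end{equation}
for some constant $D>1$.

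Fix $\varepsilon>0$ so small that $D^{-\varepsilon}>\rho^{1/3}$. Since
$\tau\neq0$, we may apply Lemma~\ref{lem:lower} to the finitely many forms
$X_1+\cdots+X_d$ with $d\leq4T+9$. Together with~\eqref{eq:tail}
and~\eqref{eq:size}, it yields
\[
D^{-\varepsilon q}\ll\tau\,N(\bx)\ll\rho^{g}\ll\rho^{q/3}.
\]
This is false for large records $q$, so $\alpha$ is transcendental.
\end{proof}

\section{Conclusion}
Once the sign of the errors is taken into account, the transcendence theorem
of~\cite{SW} follows from a count of points in an arc and a lower bound for
non-zero values of a linear form. Decidability at order two follows as before.
Like the original, the proof depends on the ineffective Subspace Theorem, and it
gives no bound on the running time of the procedure. We have not reproved the
supplementary result~\cite[Theorem~13]{SW} on the difference of two such series.
There the errors occur with both signs, so a further argument is needed to show
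that the tail is non-zero.

\end{document}
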